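# Farsighted Voting and the Existence of Equilibrium in Dynamic Legislative Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study majority-rule bargaining in which the policy enacted today is the status quo tomorrow. With a continuum of policies and no noise, the existence of a stationary Markov equilibrium has been an open question, even for quadratic utilities on a line. We show that the general answer is negative. For five legislators who allocate a budget among five programs, there is an open set of utility profiles for which no stationary Markov equilibrium exists, in pure or mixed strategies. The set contains linear and Euclidean preferences, and recognition probabilities may be equal. For quadratic utilities on a line, the answer is positive: a pure equilibrium exists for every odd number of legislators and for all ideal points, recognition probabilities, and common discount factors.

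## 1 Introduction

> *"Nothing is so permanent as a temporary government program."*
>
> Attributed to Milton Friedman

Tax codes, pension rules, and environmental standards stay in force until a legislature replaces them. A vote on such a policy is therefore also a vote on the starting point of the next negotiation. How a legislator ranks two bills depends on what she expects to be enacted later, and what is enacted later depends on these same rankings. The standard model of this interaction is due to Baron (1996). In every period a randomly recognized legislator makes a proposal, a majority decides between the proposal and the status quo, and the winner becomes the next status quo.

Applications of the model rely on stationary Markov equilibrium, but it has not been known whether one always exists. When bargaining ends with the first agreement, there is a general existence theorem for continuous concave utilities on a compact convex policy space (Banks and Duggan, 2000). With an endogenous status quo, the available results add noise, require patient players, or construct equilibria in special environments. Even for quadratic utilities on a line, existence for all parameter values has been established only with three legislators (Zápal, 2016).

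This paper settles both the general question and the one-dimensional quadratic one. Our main result is that no general existence theorem holds. We exhibit a budget game with five legislators and linear utilities that has no stationary Markov equilibrium. Neither does any game with nearby utilities. Smoothness, strict concavity, and generic preferences therefore cannot restore existence.

The reason is a conflict over a single tie. At one status quo, a legislator is indifferent between two very different proposals. On one side of this status quo she makes the first, and on the other side the second. One voter wants the tie resolved one way, and a second voter wants the opposite. We find one earlier status quo at which an optimal proposal exists only if the first voter's wish is expected to prevail, and another at which the same is true of the second voter. A Markov strategy cannot meet both expectations.

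With quadratic utilities on a line, this conflict can always be avoided. We build an equilibrium outward from the median. Legislators may repeatedly stop and resume using the latitude that the status quo gives them, but a single-crossing property ensures that the construction can always be continued.

**Related Literature:** The paper belongs to the literature on bargaining with an endogenous status quo, surveyed by Eraslan, Evdokimov, and Zápal (2022). Kalandrakis (2004, 2010) constructs equilibria of divide-the-dollar games. The two closest general results are Duggan and Kalandrakis (2012) and Anesi and Duggan (2018). The former prove existence when preferences and the status quo are subject to smoothly distributed shocks. The latter, extending Anesi and Seidmann (2015), prove existence without shocks when players are sufficiently patient and a gradient condition holds. We show that existence can fail once both the shocks and the patience requirement are dropped.

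On the line, the closest papers are Zápal (2016, 2020), which cover all three-player games and classes of larger games, including a large class of symmetric ones. The "strategic bliss points" that appear in our equation (4) are his, as is the use of a discontinuous proposal strategy in the three-player case. We also use the observation of Banks and Duggan (2006) that quadratic utilities make the median decisive over lotteries. Our contribution is a continuation argument that needs no restriction on parameters.

Finally, the paper relates to work on existence in dynamic games. That later players must break ties so as to give earlier players a best response is familiar from Harris (1985), and Hellwig and Leininger (1988) study the difficulty of doing so with Markov strategies. Levy (2013) and Levy and McLennan (2015) construct discounted stochastic games without stationary equilibria, but these are not bargaining games. In our example a proposer reaches her favorite policy by switching between majorities, as in McKelvey (1976) and Ali et al. (2023).

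Section 2 sets up the game and Section 3 states the results. Section 4 discusses them, Section 5 gives two extensions, and Section 6 closes. Appendix A contains the proofs.

## 2 The Model

There is an odd number $n$ of legislators and a compact convex policy space $X\subset\mathbb R^d$. Each period begins with a status quo $x\in X$. Legislator $i$ is recognized with probability $p_i\ge 0$, independently over time, and proposes some $y\in X$. If a majority votes for $y$, it is implemented. Otherwise $x$ is. The implemented policy becomes the next status quo. Legislator $i$ has a continuous stage utility $u_i$, and everyone discounts by $\delta\in(0,1)$.

A stationary Markov strategy specifies, measurably, a lottery over proposals for each status quo, and a probability of voting yes for each status quo, proposal, and proposer. Given a profile of such strategies, let $\mu_i(x)$ be the distribution of the implemented policy when $i$ is recognized at $x$. Legislator $j$'s *dynamic utility* from implementing $x$ is the bounded solution of
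$$
U_j(x)=u_j(x)+\delta\sum_i p_i\int U_j\,d\mu_i(x). \tag{1}
$$

The profile is an *equilibrium* if, at every status quo $x$,

1. each $j$ votes for $y$ when $U_j(y)>U_j(x)$ and against it when $U_j(y)<U_j(x)$, and
2. each proposer maximizes her expected dynamic utility, given the voting strategies.

This is the usual stationary Markov perfect equilibrium with stage-undominated voting. Indifferent voters are unrestricted.

Let $A(x)$ be the set of policies that a majority weakly prefers to $x$ in dynamic utility, and let $A^\circ(x)$ be the set that a majority strictly prefers. A proposer can secure $x$ or any policy in $A^\circ(x)$. Hence every equilibrium satisfies
$$
\mu_i(x)\text{ is concentrated on }A(x),\qquad \int U_i\,d\mu_i(x)\ge U_i(y)\ \text{ for all }y\in A^\circ(x)\cup\{x\}. \tag{2}
$$

## 3 Equilibrium

We treat a single issue in Section 3.1. Section 3.2 introduces the budget game and derives what any equilibrium of it must look like. Section 3.3 shows that these requirements are inconsistent.

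### 3.1 Bargaining over a Single Issue

Let $X$ be an interval and let $u_i(x)=2\theta_ix-x^2$, which equals $-(x-\theta_i)^2$ up to a constant. Normalize the median ideal point to $0$. We suppose that $0\in X$ and leave the easier remaining case to the appendix. Let $\sigma_i$ be the sign of $\theta_i$ and let $\bar s=\max_{x\in X}|x|$. Put $b_i=\max\{s\ge0:\sigma_is\in X\}$ if $\theta_i\neq0$, and $b_i=0$ otherwise.

We look for an equilibrium in which proposals depend only on the distance of the status quo from the median. A *plan* on $[0,a]$ is a profile of nondecreasing, left-continuous functions $\phi_i$ on $[0,a]$ with $0\le\phi_i(s)\le\min\{s,b_i\}$. Under the plan, legislator $i$ replaces $x$ by $\sigma_i\phi_i(|x|)$. For the resulting random path with $|x_0|=s$, define
$$
M(s)=\mathbb E\sum_{t\ge1}\delta^tx_t,\qquad D(s)=\mathbb E\sum_{t\ge1}\delta^tx_t^2 .
$$
For $|x|\le a$, dynamic utility is then
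$$
U_i(x)=2\theta_i\,[x+M(|x|)]-[x^2+D(|x|)]. \tag{3}
$$
Write $F_i(s)=U_i(\sigma_is)$. The plan is *optimal* if $\phi_i(s)$ maximizes $F_i$ over $[0,\min\{s,b_i\}]$ for all $i$ and all $s\le a$.

Because (3) is affine in $\theta_i$, the median decides every vote. Because the plan is monotone, she accepts exactly those policies that are no more extreme than the status quo. This gives our first result:

**Lemma 1.** *An optimal plan on $[0,\bar s]$, together with voting for $y$ against $x$ exactly when $U_j(y)\ge U_j(x)$, is an equilibrium.*

Suppose an optimal plan has been found on $[0,a]$. To continue it, we select a set $S$ of legislators who use all additional latitude, so that $\phi_i(s)=s$ just above $a$. The others keep proposing what they proposed at $a$. Write $p(S)=\sum_{k\in S}p_k$, and let $\pi_i$ be the total recognition probability of the members of $S$ on the side opposite to $i$. For $\theta_i\ne0$ and $s>a$, we obtain
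$$
F_i'(s)=\frac{2}{1-\delta p(S)}\Big[\,|\theta_i|(1-2\delta\pi_i)-s\,\Big]. \tag{4}
$$
Thus the use of latitude by one side discourages its use by the other. In addition, dynamic utilities jump at $a$ if a legislator who had been holding back joins $S$. The next lemma shows that a consistent choice of $S$ can always be made.

**Lemma 2.** *Every optimal plan on $[0,a]$ with $a<\bar s$ extends to an optimal plan on $[0,a+\varepsilon]$ for some $\varepsilon>0$.*

Left-continuity allows the construction to pass through any point at which these steps accumulate. We therefore obtain:

**Proposition 1.** *Suppose $X$ is an interval and utilities are quadratic. For every odd $n$, all ideal points, all recognition probabilities, and every $\delta\in(0,1)$, there is an equilibrium in pure strategies.*

### 3.2 Bargaining over a Budget

Now let five legislators allocate at most one unit of money among five programs $Y,Z,P,Q,T$. We identify the programs with the unit vectors of $\mathbb R^5$, so that
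$$
X=\{x\in\mathbb R^5_+:\|x\|\le1\},
$$
where $\|\cdot\|$ is the $\ell^1$ norm. Legislators 1 to 4 dislike spending, while legislator 5 likes it. Benchmark utilities are the linear functions $\bar u_j=-\bar c_j$ for $j\le4$ and $\bar u_5=\bar v$, with the following coefficients:

| | $Y$ | $Z$ | $P$ | $Q$ | $T$ |
|---|---|---|---|---|---|
| $\bar c_1$ | 4 | 3 | 1 | 1 | 10 |
| $\bar c_2$ | 5 | 3 | 1 | 1 | 1 |
| $\bar c_3$ | 1 | 3 | 4 | 2 | 1 |
| $\bar c_4$ | 1 | 3 | 5 | 6 | 2 |
| $\bar v$ | 1 | 2 | 1 | 1 | 0 |

Note that $\bar c_j\ge\bar v$ on $X$ for every $j\le4$. Let $\beta=\delta p_5$, and let $\eta>0$ be a sufficiently small absolute constant.

**Assumption 1.** *We have $\beta>0$ and $\delta(1-p_1)\le\eta(1-\delta)$. For each $i$, the function $u_i-\bar u_i$ has Lipschitz constant at most $\beta^2$.*

For the rest of this subsection, we maintain Assumption 1 and suppose that an equilibrium exists. Normalize $u_i(0)=0$. For $j\le4$, write $c_j=-u_j$ and $C_j=-U_j$ for stage and dynamic costs. Write $U=U_5$ and $\mu=\mu_5$.

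We work backward through three sets of status quos:
$$
\begin{aligned}
R_0&=\{x\in X:\bar c_1(x)\ge3.1,\ \bar c_2(x)\ge3.1\},\\
R_1&=\{x\in X:\operatorname{dist}(x,[0.4P,\,0.4Q])\le10^{-3}\},\\
R_2&=\{x\in X:\|x-0.1Y\|\le10^{-5}\}.
\end{aligned}
$$
Legislators 1 to 4 form a majority and agree that zero spending is best. Legislator 5 likes $Z$ best, and in $R_0$ legislators 1 and 2 are willing to give it to her.

**Lemma 3.** *Policy $0$ is absorbing, and legislators 1 to 4 obtain it whenever they are recognized. At every $x\in R_0$, legislator 5 obtains $Z$.*

In $R_1$, legislator 5 turns to legislators 3 and 4. Her efficient offers to them lie on the path
$$
\gamma(q)=\begin{cases}qY&\text{if }0\le q\le1,\\[2pt] \frac{3-q}{2}\,Y+\frac{q-1}{2}\,Z&\text{if }1\le q\le3,\end{cases}
$$
along which $\bar c_3=\bar c_4=q$. She moves along it until legislator 3 is indifferent.

**Lemma 4.** *At every $x\in R_1$, legislator 5 obtains a policy $\gamma(q(x))\in R_0$ with $C_3(\gamma(q(x)))=C_3(x)$.*

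In $R_2$, she turns to legislators 1 and 2 and offers them spending on $P$ and $Q$. In benchmark utilities, all three are indifferent between these two programs. The choice is therefore governed by what follows, and the kink of $\gamma$ makes either program alone better than a combination. For $r$ near $0.4$, let $P_r$ and $Q_r$ be the multiples of $P$ and $Q$ in $R_1$ at which $C_1=r$.

**Lemma 5.** *Let $r(x)=c_1(x)/(1-\beta)$. At every $x\in R_2$, legislator 5 obtains $P_{r(x)}$ with some probability $\lambda(x)$, and $Q_{r(x)}$ otherwise. There is a threshold $r^*=0.4+O(\beta)$ such that $\lambda(x)=0$ if $r(x)<r^*$ and $\lambda(x)=1$ if $r(x)>r^*$.*

### 3.3 Nonexistence

Let $y^*$ be the multiple of $Y$ with $r(y^*)=r^*$. Lemma 5 leaves $\lambda(y^*)$ undetermined. Legislator 3 would like it to be $0$, because she finds $Q$ less costly than $P$. Legislator 4 would like it to be $1$.

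Near $0.05Q$ there is a status quo at which legislator 3 is pivotal, and at which she accepts policies arbitrarily close to $y^*$ on the side where $\lambda=0$. Legislator 5 then has a best proposal only if $y^*$ itself is acceptable, which requires $\lambda(y^*)=0$. Near $0.05T$ there is a status quo at which legislator 4 is pivotal, and the same reasoning requires $\lambda(y^*)=1$. This is the logic behind our main result:

**Proposition 2.** *There is an absolute constant $\eta>0$ such that no budget game satisfying Assumption 1 has an equilibrium, in pure or mixed strategies.*

Assumption 1 can be met through the discount factor or through the recognition probabilities:

**Corollary 1.** *Suppose that either (a) recognition probabilities are equal and $\delta>0$ is sufficiently small, or (b) $\delta\in(0,1)$ is arbitrary, all $p_i$ are positive, and $p_1$ is sufficiently close to one. Then there is a $C^1$-open set of utility profiles for which no equilibrium exists. It contains a linear profile and a profile of Euclidean utilities $u_i(x)=-\|x-\theta_i\|_2^2$, up to positive affine transformations.*

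## 4 Discussion and Implications

### 4.1 Why Randomization Does Not Help

In bargaining models, a proposer's indifference between two coalitions is usually harmless. If she excludes a voter more often, that voter's reservation utility falls and her vote becomes cheaper. This feedback lets mixing probabilities adjust gradually across status quos.

The tie in Lemma 5 is of a different kind. Both proposals are passed by the same coalition, and both give the pivotal legislator exactly her reservation utility. The mixing probability thus has no effect on the price of her vote, and the proposal must switch abruptly at $r^*$. This remains true when utilities are perturbed, which is why nonexistence holds on an open set.

### 4.2 The Role of Noise and Patience

The shocks in Duggan and Kalandrakis (2012) may be arbitrarily small. Proposition 2 shows that they cannot be removed altogether, even for generic smooth and strictly concave utilities. The proposition is consistent with Anesi and Duggan (2018), because Assumption 1 fails as $\delta\to1$ with fixed positive recognition probabilities.

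The obstruction concerns exact optimality at every status quo. It does not rule out approximate or history-dependent equilibria. The Euclidean ideal points in Corollary 1 lie outside the budget set, and we have not tried to optimize $\eta$.

## 5 Extensions

### 5.1 Public Randomization

Suppose each period begins with an i.i.d. public signal on which that period's proposals and votes may depend. Dynamic utilities still depend only on the implemented policy. Condition (2) holds conditional on the signal, and hence also after averaging over it. The proof of Proposition 2 uses only (1) and (2), so such signals do not restore existence.

### 5.2 More Programs

Proposition 2 holds in every dimension $d\ge5$. Add $d-5$ programs with the same coefficients as $T$. The proof is unchanged, except that $y_T$ in Appendix A.6 denotes total spending on $T$ and its copies, and the constants may depend on $d$.

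## 6 Conclusion

When today's policy is tomorrow's default, there may be no stationary expectations about future policy that are consistent with optimal proposals and votes. The standard assumptions of spatial and distributive politics do not exclude this possibility. With one issue and quadratic utilities, however, an equilibrium exists without further restrictions. We leave open the case of general concave utilities in dimensions one to four.

## A Mathematical Appendix

### A.1 Proof of Lemma 1

Fix any plan and any sequence of proposers. Then $|x_t|$ is a composition of nondecreasing left-continuous functions of $|x_0|$, and so is itself nondecreasing and left-continuous. The side on which $x_t$ lies is determined by the proposer. Hence $D$ is nondecreasing, and by dominated convergence $M$, $D$, and every $F_i$ are left-continuous.

By (3), $U_j(y)-U_j(x)$ is affine in $\theta_j$. If it is nonnegative for the median, it is nonnegative for everyone on one side of her. If it is negative for the median, it is negative for everyone on one side of her. Her dynamic utility $-x^2-D(|x|)$ is strictly decreasing in $|x|$. Therefore $y$ passes if and only if $|y|\le|x|$.

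The outcomes available to a proposer are thus $\{y\in X:|y|\le|x|\}$. If $\theta_i=0$, the best of these is $0$. Otherwise, let $B$ be the supremum of $U_i$ over this set. If $\sigma_iy<0$, then $u_i(y)<0$ and all successors of $y$ remain in the set, so $U_i(y)\le\delta B$. Optimality of the plan now gives
$$
B\le\max\{F_i(\phi_i(|x|)),\ \delta B\}.
$$
Since $F_i(\phi_i(|x|))\ge F_i(0)=0$, we get $B=F_i(\phi_i(|x|))$. The prescribed proposal is optimal. ∎

### A.2 Proof of Lemma 2

Take a set $S$ of legislators with $b_k>a$. On $(a,a+\varepsilon]$, put $\phi_k(s)=s$ for $k\in S$ and $\phi_k(s)=\phi_k(a)$ otherwise. For small $\varepsilon$ this is a plan, and it leaves the values on $[0,a]$ unchanged.

Let $V_i=2\theta_iM-D$, so that $V_i(s)=\delta\sum_kp_kU_i(\sigma_k\phi_k(s))$. Subtracting this equation at $a$ from the same equation at $s>a$ gives
$$
V_i(s)-V_i(a)=J_i+\frac{\delta}{1-\delta p(S)}\sum_{k\in S}p_k\,[u_i(\sigma_ks)-u_i(\sigma_ka)],
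$$
where
$$
J_i=\frac{\delta}{1-\delta p(S)}\sum_{k\in S}p_k\,[U_i(\sigma_ka)-U_i(\sigma_k\phi_k(a))].
$$
Thus $F_i(a+)=F_i(a)+J_i$. Differentiating $F_i(s)=u_i(\sigma_is)+V_i(s)$ yields (4).

Legislators with $b_i\le a$ acquire no new options, so their choices remain optimal. From now on we check optimality only for those with $b_i>a$. Let
$$
I=\{i:\ b_i>a,\ |\theta_i|>a,\ F_i(a)=F_i(\phi_i(a))\}.
$$

**Case 1: some $k\in I$ has $p_k>0$ and $\phi_k(a)<a$.** By symmetry, assume $\theta_k>0$. Take $S=\{i:\theta_i\ge\theta_k\}$. For every $i$ and every $0\le s<a$, (3) gives
$$
U_i(a)-U_i(s)=\frac{\theta_i}{\theta_k}\,[U_k(a)-U_k(s)]+\Big(\frac{\theta_i}{\theta_k}-1\Big)\big[a^2+D(a)-s^2-D(s)\big]. \tag{5}
$$
The first square bracket is nonnegative because $k\in I$, and the second is positive. Hence $a$ maximizes $F_i$ on $[0,a]$ for all $i\in S$. If $\theta_i>\theta_k$, it is the only maximizer, so $\phi_i(a)=a$.

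Only legislators $l$ with $\theta_l=\theta_k$ and $\phi_l(a)<a$ can therefore contribute to $J_i$. For each of them, the first square bracket in (5) vanishes at $s=\phi_l(a)$. Since $k$ is one of them and $p_k>0$, the jump $J_i$ has the sign of $\theta_i-\theta_k$.

If $i\in S$, then $J_i\ge0$ and $\pi_i=0$. By (4), $F_i$ is increasing just above $a$, so $\phi_i(s)=s$ is optimal. If $i\notin S$, then $J_i<0$. For small $\varepsilon$ we have $F_i(s)<F_i(a)\le F_i(\phi_i(a))$ on $(a,a+\varepsilon]$, so $\phi_i(a)$ remains optimal.

**Case 2: every $k\in I$ with $p_k>0$ has $\phi_k(a)=a$.** Now all $J_i$ vanish whenever $S\subseteq I$. For $\pi\in[0,1]$, define
$$
S^\pm(\pi)=\{i\in I:\ \sigma_i=\pm1,\ |\theta_i|(1-2\delta\pi)>a\}.
$$
These sets shrink as $\pi$ grows. Hence $\pi\mapsto p(S^+(p(S^-(\pi))))$ is a nondecreasing map of $[0,1]$ into itself, and it has a fixed point $\pi^*$. Take
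$$
S=S^-(\pi^*)\cup S^+(p(S^-(\pi^*))).
$$
A member $i$ of $I$ then belongs to $S$ exactly when $|\theta_i|(1-2\delta\pi_i)>a$.

If $i\in S$, then $a$ maximizes $F_i$ on $[0,a]$, and $F_i$ is increasing just above $a$ by (4). So $\phi_i(s)=s$ is optimal. If $i\in I\setminus S$ or $|\theta_i|\le a$, then $F_i$ is decreasing above $a$, so $\phi_i(a)$ remains optimal. Every remaining legislator has $F_i(a)<F_i(\phi_i(a))$, and this strict inequality persists just above $a$ because $J_i=0$. ∎

### A.3 Proof of Proposition 1

Suppose first that $0\in X$. Order the optimal plans on intervals $[0,a]\subseteq[0,\bar s]$ by extension. The plan on $\{0\}$ is optimal.

The union of a chain is defined on an interval $[0,a]$ or $[0,a)$. In the first case it is an optimal plan. In the second, put $\phi_i(a)=\lim_{s\uparrow a}\phi_i(s)$. This gives a plan on $[0,a]$, whose functions $F_i$ are left-continuous by Appendix A.1. For $s'<a$ with $s'\le b_i$,
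$$
F_i(\phi_i(a))=\lim_{s\uparrow a}F_i(\phi_i(s))\ge F_i(s').
$$
If $a\le b_i$, left-continuity extends the inequality to $s'=a$. Thus every chain has an upper bound. By Zorn's lemma there is a maximal optimal plan, and by Lemma 2 its domain is $[0,\bar s]$. Lemma 1 turns it into a pure equilibrium.

Now suppose $0\notin X$, say $X\subset(0,\infty)$. Let $\hat\theta_i$ be the point of $X$ closest to $\theta_i$, and let $i$ propose $\min\{x,\hat\theta_i\}$. Starting from $x$, the policy in period $t\ge1$ is $\min\{x,m_t\}$, where the random variable $m_t$ does not depend on $x$. Hence $U_i$ is single-peaked at $\hat\theta_i$, and the median's dynamic utility is strictly decreasing. Dynamic utilities are again affine in $\theta_i$, so with voting as in Lemma 1, $y$ passes if and only if $y\le x$. The prescribed proposals are therefore optimal. ∎

### A.4 Proof of Lemma 3

In the remaining proofs, all constants implicit in $O(\cdot)$ are absolute. We write $L(\epsilon)$ for a function that is $O(\epsilon)$ in absolute value and has Lipschitz constant $O(\epsilon)$ on the stated domain. Assumption 1 implies $\beta\le\eta$. We take $\eta<1/484$ and small enough for the finitely many estimates below.

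For $j\le4$ we have $\|x\|/2\le c_j(x)\le11\|x\|$. Hence $0\le C_j\le22\,C_k$ for all $j,k\le4$. Any $y\in A(0)$ satisfies $C_j(y)\le C_j(0)$ for some $j\le4$, and therefore $C_1(y)\le484\,C_1(0)$. By (2), we also have $\int C_1\,d\mu_1(0)\le C_1(0)$. Equation (1) now gives
$$
C_1(0)\le[\delta p_1+484\,\delta(1-p_1)]\,C_1(0).
$$
The bracket is at most $\delta+484\eta(1-\delta)<1$. Thus $C_1(0)=0$, so policy $0$ is absorbing and $U_i(0)=0$ for all $i$.

If $x\neq0$, then $C_j(x)>0$ for all $j\le4$, so $0\in A^\circ(x)$. By (2), each of these legislators obtains $0$. Equation (1) becomes
$$
U_i(x)=u_i(x)+\beta\int U_i\,d\mu(x). \tag{6}
$$
It follows that $|U_i|\le11/(1-\beta)$, and hence
$$
U_i=\bar u_i+O(\beta)\quad\text{on }X. \tag{7}
$$

Since $\bar v(Z)-\bar v(y)\ge\|Z-y\|/2$ on $X$, policy $Z$ is the unique maximizer of $u_5$. By (6), $U\le u_5(Z)/(1-\beta)$, with strict inequality away from $Z$. By (2) and (6), $U(Z)\ge u_5(Z)+\beta U(Z)$. So $Z$ is the unique maximizer of $U$.

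For $x\in R_0$, (7) shows that legislators 1 and 2 strictly prefer $Z$ to $x$, as does legislator 5. By (2), she obtains $Z$. In particular,
$$
U_i=u_i+\beta U_i(Z)=\bar u_i+L(\beta)\quad\text{on }R_0. \tag{8}
$$
∎

### A.5 Proof of Lemma 4

We first show that there is a constant $\kappa\ge1$ such that, for $j\in\{3,4\}$, $q\in[0,3]$, and $y\in X$,
$$
\|y-\gamma(q)\|\le\kappa\max\{\bar c_j(y)-q,\ \bar v(\gamma(q))-\bar v(y)\}. \tag{9}
$$
Suppose the maximum is nonpositive.

- If $q\le1$, then $\bar c_j(y)\le q\le\bar v(y)$. The form $\bar c_j-\bar v$ vanishes at $Y$ and is positive at the other programs, so $y=qY$.
- If $q\ge1$, then $(2\bar v-\bar c_j)(y)\ge1$. This form equals $1$ at $Y$ and $Z$ and is nonpositive at the other vertices of $X$. So $y\in[Y,Z]$, and the two inequalities force $y=\gamma(q)$.

The maximum is therefore zero when $y=\gamma(q)$ and positive otherwise. Both the norm and the maximum are continuous and piecewise affine on the polytope $X\times[0,3]$. Triangulate it so that both are affine on each simplex, and choose $\kappa$ so that (9) holds at the finitely many vertices. This proves (9).

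For $q\in[0.78,1.62]$, we have $\bar c_2(\gamma(q))\ge\bar c_1(\gamma(q))\ge3.12$. All policies within $10^{-3}$ of $\gamma(q)$ thus lie in $R_0$. By (8), on this interval $g(q):=C_3(\gamma(q))=q+L(\beta)$, which is strictly increasing.

Fix $x\in R_1$. The table gives
$$
\bar c_3(x)\in[0.796,1.604],\qquad \bar c_4(x)\ge\bar c_3(x)+0.39,\qquad \bar c_1(x),\ \bar c_2(x),\ \bar v(x)\le0.41 .
$$
By (7), there is a unique $q\in(0.78,1.62)$ with $g(q)=C_3(x)$, and $q=\bar c_3(x)+O(\beta)$. Put $w=\gamma(q)$, and note that $\bar v(w)\ge0.78$. For $q'$ slightly below $q$, legislators 3, 4, and 5 strictly prefer $\gamma(q')$ to $x$. Letting $q'\uparrow q$ in (2) gives $\int U\,d\mu(x)\ge U(w)$.

Conversely, let $y\in A(x)$ satisfy $U(y)\ge U(w)$. Then $\bar c_1(y),\bar c_2(y)\ge\bar v(y)\ge0.77$, so legislators 1 and 2 strictly prefer $x$. The majority must therefore include legislator 3, which means that $C_3(y)\le C_3(w)$. By (7) and (9), $\|y-w\|=O(\beta)$, so $y\in R_0$. Applying (9) again, now with (8), gives $\|y-w\|\le O(\beta)\|y-w\|$. Hence $y=w$, and $\mu(x)$ is the point mass at $w$.

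Equation (6) now reads $C_3(x)=c_3(x)+\beta C_3(x)$. Thus $q(x)=g^{-1}(c_3(x)/(1-\beta))$, and on $R_1$ we have
$$
q(x)=\bar c_3(x)+L(\beta),\qquad U_i(x)=u_i(x)+\beta U_i(\gamma(q(x)))=\bar u_i(x)+L(\beta). \tag{10}
$$
∎

### A.6 Proof of Lemma 5

**Policies that fund only $P$ and $Q$.** Consider the policies $s[(1-t)Q+tP]$ with $|s-0.4|\le10^{-3}$ and $t\in[0,1]$. They lie in $R_1$, and by (10) they satisfy $C_1=s+L(\beta)$. For $|r-0.4|\le2\cdot10^{-4}$ and each $t$, there is therefore a unique such policy $y_{r,t}$ with $C_1(y_{r,t})=r$. As functions of $(r,t)$,
$$
s=r+L(\beta),\qquad q(y_{r,t})=2r(1+t)+L(\beta).
$$
By definition, $Q_r=y_{r,0}$ and $P_r=y_{r,1}$.

On these policies $\bar v=\bar c_1$, so $u_5-c_1=L(\beta^2)$. Along $\gamma$, the table gives
$$
(\bar v-\bar c_1)(\gamma(q))=\Lambda(q):=\max\{-3q,\ q-4\}.
$$
Applying (8) and (10) to $U-C_1$, we obtain
$$
U(y_{r,t})=r+\beta\Lambda(q(y_{r,t}))+L(\beta^2). \tag{11}
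$$
As $t$ rises from $0$ to $1$, $q(y_{r,t})$ rises from about $0.8$ to about $1.6$, with difference quotients $2r+O(\beta)$. By (11), $U(y_{r,t})$ is strictly decreasing in $t$ until $q$ reaches $1$, and strictly increasing afterward. Its maximum $W(r)$ is thus attained only at $Q_r$ or $P_r$.

Equation (11) also shows that $W(r)=r+L(\beta)$, which is strictly increasing, and that
$$
U(P_r)-U(Q_r)=\beta(10r-4)+L(\beta^2). \tag{12}
$$
This difference is strictly increasing in $r$ and has a unique zero $r^*=0.4+O(\beta)$.

**All policies.** Fix $x\in R_2$ and let $r=C_1(x)$, so that $|r-0.4|\le10^{-4}+O(\beta)$. We have $\bar c_2(x)\ge0.49$ and $\bar c_3(x),\bar c_4(x),\bar v(x)\le0.11$. For $r'$ slightly below $r$, legislators 1, 2, and 5 strictly prefer both $P_{r'}$ and $Q_{r'}$ to $x$. By (2), $\int U\,d\mu(x)\ge W(r)$.

Let $y\in A(x)$ satisfy $U(y)\ge W(r)$. Then $\bar c_3(y),\bar c_4(y)\ge\bar v(y)\ge0.39$, so legislators 3 and 4 strictly prefer $x$. Hence $C_1(y)\le r$.

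Put $m=y_Y+y_Z+y_T$. The table gives $\bar c_1(y)-\bar v(y)\ge m$. By (7), it follows that $m=O(\beta)$ and $\bar v(y)=r+O(\beta)$. Define
$$
y'=y_PP+\big(\bar v(y)+m/2-y_P\big)Q .
$$
Both $y$ and $y'$ lie in $R_1$, and
$$
\|y'-y\|\le4m,\qquad \bar v(y')=\bar v(y)+m/2,\qquad \bar c_1(y')\le\bar c_1(y)-m/2 .
$$
Moreover, $y'=y_{r',t}$ for some $t$ and some $r'=r+O(\beta)$. If $m>0$, then (10) gives $U(y')>U(y)\ge W(r)$ and $r'<r$. This contradicts $U(y')\le W(r')<W(r)$.

So $m=0$ and $y=y'$. Then $W(r)\le U(y)\le W(C_1(y))\le W(r)$, which forces $C_1(y)=r$ and $y\in\{P_r,Q_r\}$.

It follows that $\mu(x)$ is concentrated on those of $P_r$ and $Q_r$ that attain $W(r)$. Both have dynamic cost $r$ to legislator 1, so (6) gives $r=c_1(x)+\beta r$. That is, $r=r(x)$. The claim about $\lambda$ follows from (12). ∎

### A.7 Proof of Proposition 2

Suppose an equilibrium exists. On $R_2$, define
$$
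\underline C_3(y)=c_3(y)+\beta C_3(Q_{r(y)}),\qquad \underline C_4(y)=c_4(y)+\beta C_4(P_{r(y)}).
$$
By Lemma 5, $U(y)=u_5(y)+\beta W(r(y))$ on $R_2$. Together with (10), this gives
$$
U=\bar v+L(\beta),\qquad \underline C_j=\bar c_j+L(\beta)\quad\text{on }R_2,\text{ for }j=3,4. \tag{13}
$$
By (7), $C_3(Q_r)<C_3(P_r)$ and $C_4(P_r)<C_4(Q_r)$. Hence $C_j\ge\underline C_j$ on $R_2$. Equality holds for $j=3$ exactly where $\lambda=0$, and for $j=4$ exactly where $\lambda=1$.

Let $y^*=\xi Y$ solve $r(y^*)=r^*$, so that $\xi=0.1+O(\beta)$. We show that $C_j(y^*)=\underline C_j(y^*)$ for both $j=3$ and $j=4$, which is impossible.

**Step 1: The status quo.** Fix $j\in\{3,4\}$ and let $\tau=\underline C_j(y^*)=0.1+O(\beta)$. Choose $x$ with $c_j(x)=(1-\beta)\tau$, taking a multiple of $Q$ if $j=3$ and a multiple of $T$ if $j=4$. Up to $O(\beta)$, the relevant values are:

| | policy | $C_1$ | $C_2$ | $C_3$ | $C_4$ | $U$ |
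|---|---|---|---|---|---|---|
| $y^*$ | $0.1Y$ | 0.4 | 0.5 | 0.1 | 0.1 | 0.1 |
| $x$ for $j=3$ | $0.05Q$ | 0.05 | 0.05 | 0.1 | 0.3 | 0.05 |
| $x$ for $j=4$ | $0.05T$ | 0.5 | 0.05 | 0.05 | 0.1 | 0 |

Two legislators strictly prefer every policy in $R_2$ to $x$: legislators 4 and 5 if $j=3$, and legislators 1 and 5 if $j=4$. The two legislators whose cost at $x$ is about $0.05$ strictly prefer $x$ to every $y$ with $\bar v(y)\ge0.09$.

Put $\rho=C_j(x)-\tau$ and $\ell(y)=U(y^*)-U(y)$. By (6) and the choice of $x$,
$$
\rho=\beta\int(C_j-\tau)\,d\mu(x)=O(\beta). \tag{14}
$$

**Step 2: What legislator 5 can secure.** Let $w_3=-Y$ and $w_4=4T-9Y$. Then
$$
\bar c_j(w_j)=-1,\qquad \bar c_1(w_3)=-4,\qquad \bar c_1(w_4)=4 .
$$
For $0<h\le10^{-7}$, the policy $y^*+hw_j$ lies in $R_2$. By Lemma 5, it has $\lambda=0$ if $j=3$ and $\lambda=1$ if $j=4$. Therefore, by (13),
$$
C_j(y^*+hw_j)=\underline C_j(y^*+hw_j)\le\tau-h/2 .
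$$
If $h>2|\rho|$, legislator $j$ strictly prefers this policy to $x$, so it belongs to $A^\circ(x)$. Letting $h\downarrow2|\rho|$ in (2) and using (13) gives
$$
\int\ell\,d\mu(x)\le O(|\rho|). \tag{15}
$$

**Step 3: What can pass.** Let $G(y)=\|y-y^*\|+|C_j(y)-\tau|$, and let $\ell^+$ and $\ell^-$ be the positive and negative parts of $\ell$. We claim that every $y\in A(x)$ satisfies
$$
G(y)\le O\big(|\rho|+\ell^+(y)\big),\qquad \ell^-(y)\le O(|\rho|). \tag{16}
$$
If $\ell(y)\ge10^{-6}/\kappa$, this holds because $G$ is bounded by an absolute constant.

Otherwise $\bar v(y)\ge0.09$. By Step 1, the majority for $y$ must include $j$, so $C_j(y)\le\tau+\rho$. Applying (7) and (9) at $\gamma(\xi)=y^*$ gives $\|y-y^*\|\le10^{-6}+O(\beta)$. Hence $y\in R_2$, and
$$
\underline C_j(y)-\tau\le C_j(y)-\tau\le|\rho|. \tag{17}
$$
Applying (9) again, now with (13), yields
$$
\|y-y^*\|\le\kappa\max\{\underline C_j(y)-\tau,\ \ell(y)\}+O(\beta)\|y-y^*\|.
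$$
Thus $\|y-y^*\|\le2\kappa\max\{|\rho|,\ell(y)\}$.

By (13), $\underline C_j(y)-\tau\ge-O(\|y-y^*\|)$. Combined with (17), this proves the first part of (16). If $\ell(y)<0$, then $\|y-y^*\|\le2\kappa|\rho|$, and the second part follows from (13).

**Step 4: The contradiction.** The lottery $\mu(x)$ is concentrated on $A(x)$, and $\ell^+=\ell+\ell^-$. So (15) and (16) imply $\int G\,d\mu(x)\le O(|\rho|)$. By (14),
$$
|\rho|\le\beta\int G\,d\mu(x)\le O(\beta)\,|\rho| .
$$
Hence $\rho=0$, and $G=0$ almost surely under $\mu(x)$. This means that the outcome at $x$ is $y^*$ and that $C_j(y^*)=\tau=\underline C_j(y^*)$.

Taking $j=3$ gives $\lambda(y^*)=0$, while taking $j=4$ gives $\lambda(y^*)=1$. No equilibrium exists. ∎

### A.8 Proof of Corollary 1

In both cases, $\beta>0$ and $\delta(1-p_1)\le\eta(1-\delta)$. Consider the $C^1$ profiles with $\max_X\|\nabla u_i-\nabla\bar u_i\|_\infty<\beta^2$ for all $i$. They form an open set and satisfy Assumption 1, so Proposition 2 applies. The set contains the linear benchmark. It also contains $u_i(x)=\bar u_i(x)-\varepsilon\|x\|_2^2$ for $0<\varepsilon<\beta^2/2$. Up to a constant, this equals $-\varepsilon\|x-\theta_i\|_2^2$ with $\theta_i=\nabla\bar u_i/(2\varepsilon)$. ∎
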